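# Surface energy of the Ising quantum chain with arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface energy density of the transverse-field Ising chain is studied for an arbitrary sequence of positive couplings. Its singular part, defined as the response to a change of boundary condition at distance $L$, is given by an explicit sum over the couplings, to within an optimal factor $\sqrt\pi$. Whenever the surface magnetization and the first gap follow power laws, the surface energy scales as the gap times the squared magnetization, with or without surface order. For an exponentially growing substitution, primitive or not, the energy exponent exists if and only if the cumulated modulation is $O(\ln L)$. A vanishing density of defects can produce any anisotropy exponent $z\ge1$. For the generalized Fredholm sequence, the exact amplitudes and the logarithmic correction at the onset of surface order are obtained. They distinguish this sequence from the Hilhorst–van Leeuwen model.

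## 1. Introduction

Two kinds of layered perturbation give continuously varying exponents in the two-dimensional Ising model. One decays smoothly as the inverse distance from the surface (Hilhorst and van Leeuwen 1981, Blöte and Hilhorst 1985). The other is an aperiodic modulation with logarithmic fluctuations (Luck 1993). In the extreme anisotropic limit, both are described by the Hamiltonian

$$\mathcal H=-\frac12\sum_{k=1}^{L}\sigma_k^z-\frac12\sum_{k=1}^{L-1}\lambda_k\sigma_k^x\sigma_{k+1}^x,\qquad \lambda_k>0. \tag{1.1}$$

Karevski, Palágyi and Turban (1995), hereafter KPT, linked the two through the generalized Fredholm sequence. At criticality it has $\lambda_k=r$ for $k=m^l+1$, $l\ge0$, and $\lambda_k=1$ otherwise. They calculated the magnetic exponents and found surface order for $r>r_c=\sqrt m$. They also studied the matrix element $e_s$ of $\sigma_1^z$ between the ground state and the lowest two-fermion state. With $\alpha=\ln r/\ln m$, they conjectured that its exponent $x_{e_s}$ is $2-2\alpha$ below $r_c$ and $\frac12+\alpha$ above, as in the Hilhorst–van Leeuwen model.

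The energy exponents of this and several other self-similar chains were later obtained by renormalization (Iglói *et al* 1997). The method was extended to primitive substitutions (Hermisson *et al* 1997, Hermisson and Grimm 1998), where it gives the relation $x_{e_s}=z+2x_{m_s}$ proposed by Berche *et al* (1996). These derivations rely on self-similarity and on linearization about a fixed point. For general couplings, one has a formula for the surface magnetization (Peschel 1984) and estimates and bounds for the first gap $\epsilon_1$ (Iglói and Rieger 1998, Alcaraz *et al* 2021, Juhász 2022). We know of no corresponding result for the surface energy.

The present work provides one. Define

$$\Delta_k=\sum_{j\le k}\ln\lambda_j,\qquad w_k=\frac1{v_k}=e^{-2\Delta_{k-1}},\qquad M_L=\sum_{k\le L}w_k,$$

$$T_L=\sum_{k\le L}v_kM_k,\qquad K_L=\sum_{k\le L}v_kM_k\Big(1-\frac{M_k}{M_L}\Big). \tag{1.2}$$

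Peschel's formula reads $m_s(L)=M_L^{-1/2}$. Let $E_s(L)$ be the ground-state value of $\sigma_1^z$ with the last spin free, minus its value with $\sigma_L^x$ fixed. The regular part of the energy cancels in this difference. We prove that, for all positive couplings and all $L\ge2$,

$$\frac1{\sqrt\pi}\,\frac{m_s(L)^2}{\sqrt{T_L+K_L}}\ \le\ E_s(L)\ \le\ \frac{m_s(L)^2}{\sqrt{T_L+K_L}}, \tag{1.3}$$

and that neither constant can be improved. We also prove that, whenever $m_s(L)-m_s(\infty)$ and $\epsilon_1$ decay as powers of $L$,

$$E_s=\epsilon_1\,m_s(L)^2\,L^{o(1)},\qquad e_s=\epsilon_1\,m_s(L)^2\,L^{o(1)}. \tag{1.4}$$

No self-similarity is needed, and both branches of the KPT conjecture are special cases.

Section 2 deals with the coupling sequences, including general substitutions. The low-lying spectrum is determined in section 3 and the surface energy in section 4. The Fredholm amplitudes are calculated in section 5 and compared with the Hilhorst–van Leeuwen model in section 6.

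## 2. Marginal sequences

We write $f\preceq g$ for $f\le gL^{o(1)}$, and $f\doteq g$ when also $g\preceq f$. The notation $f\sim g$ means $f/g\to1$, and $c_+=\max(c,0)$.

Since $w_k$ may fluctuate by powers of $k$, its growth is best measured through sums. We say that a positive sequence $y_k$ has *index* $c$ if

$$\sum_{L^\theta<k\le L}k^{-c}y_k\doteq1\qquad\text{for every }0<\theta<1. \tag{2.1}$$

Three properties will be used.

(i) Multiplying $y_k$ by $k^{d+o(1)}$ adds $d$ to the index.

(ii) If the index is $c$, the sum of $y_k$ over $(L/2,L]$ is $\preceq L^c$, and its sum over $(L^\theta,L]$ is $\succeq L^{c-(1-\theta)|c|}$. Adding dyadic blocks, and letting $\theta\to1$, gives $\sum_{k\le L}y_k\doteq L^{c_+}$. For $c<0$ it also gives $\sum_{k>L}y_k\doteq L^c$.

(iii) Conversely, the index is $c$ if $\sum_{k\le L}y_k\doteq L^c$ with $c>0$, or if $\sum_{k>L}y_k\doteq L^c$ with $c<0$. Dyadic blocks give the upper bound in (2.1). For the lower bound, the sum of $y_k$ over the window is $\doteq L^{\max(c,c\theta)}$, while $k^{-c}\ge L^{-\max(c,c\theta)}$ there.

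We call the chain *marginal* if $w$ and $v$ have indices, denoted by $a$ and $b$. This includes the homogeneous critical chain, with $a=b=1$. The Cauchy–Schwarz inequality on $(L/2,L]$ gives

$$z:=\frac{a+b}2\ge1. \tag{2.2}$$

By (i),

$$\frac{\Delta_L}{\ln L}\to\alpha\quad\Longrightarrow\quad a=1-2\alpha,\quad b=1+2\alpha. \tag{2.3}$$

This covers the Fredholm and Hilhorst–van Leeuwen chains.

Consider now any substitution $\mathcal S$ on a finite alphabet, with non-empty images and with $\mathcal S(A)$ beginning with $A$. We assume exponential growth: the length $L_n$ of $\mathcal S^n(A)$ satisfies $n^{-1}\ln L_n\to\ln\Omega>0$. Each letter of the limiting sequence carries a positive coupling. Marginality bounds $w_k$ and $v_k$ by powers of $k$, so it requires

$$\Delta_L=O(\ln L). \tag{2.4}$$

We show that (2.4) is also sufficient.

We use the prefix graph of Dumont and Thomas (1989). Its vertices are the letters occurring in the sequence. Each occurrence of $y$ in $\mathcal S(x)$ gives an edge $e:x\to y$, labelled by the word $W_e$ preceding that occurrence. When $e$ leads from level $j+1$ to level $j$, its weight $g_j(e)$ is the sum of $\ln\lambda$ over $\mathcal S^j(W_e)$. The sites $k\le L_n$ correspond to the paths descending from $A$ at level $n$ to level $0$, and the weight of such a path is $\Delta_{k-1}$.

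Any path can be completed by boundedly many edges above it and by edges with empty prefix below it. Its weight is therefore a difference of two values of $\Delta$. By (2.4), *every path lying below level $n$ has weight $O(n)$*. In particular $g_j(e)=O(j)$. Since $g_j(e)$ is a linear combination of entries of the $j$th power of the substitution matrix,

$$g_j(e)=j\,c_j(e)+d_j(e)+\text{exponentially small terms},$$

where $c_j$ and $d_j$ are real trigonometric polynomials in $j$. Recall that such a polynomial comes within any $\varepsilon$ of its supremum on a set of integers with bounded gaps.

By a component we mean a strongly connected component containing an edge. After replacing $\mathcal S$ by a power, there is an $R$ such that any two vertices of a component are joined by paths of every length at least $R$. Fix one component.

Two paths in it with the same ends and the same levels have the same sum of the $c_j$. Otherwise the difference of these sums, as a function of the starting level, would have a fixed sign and a modulus above some $\varepsilon>0$ on a set with bounded gaps. We could then place a number of copies of the first path proportional to $n$ at such levels in $[n/2,n]$, and connect them. Replacing each copy by the second path would change the weight by an amount of order $n^2$, which is impossible.

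Choose a vertex $o$ of the component. Let $\psi_j(x)$ be the sum of the $c$'s from $o$ at level $j+R$ to $x$ at level $j$. For an edge $e:x\to y$, the quantity

$$\kappa_j=\psi_{j+1}(x)+c_j(e)-\psi_j(y)$$

does not depend on $e$. To see this, compare two paths from $o$ at level $j+2R+1$ to $y$ at level $j$. One visits $o$ at level $j+R+1$ and ends with $e$, and the other visits $o$ at level $j+R$.

Write $\kappa_j=\bar\kappa+\eta_{j+1}-\eta_j$, where $\bar\kappa$ is the mean and $\eta$ is a trigonometric polynomial. With $\chi_j=\eta_j-\psi_j$, we have $c_j(e)=\bar\kappa+\chi_{j+1}(x)-\chi_j(y)$. A path from level $n$ to level $0$ then has weight $\bar\kappa n^2/2+O(n)$, so $\bar\kappa=0$. Summing by parts, a path in the component from $x$ at level $n$ to $y$ at level $i$ has weight

$$n\chi_n(x)-i\chi_i(y)+\sum_{j=i}^{n-1}\tilde d_j(e_j)+O(1), \tag{2.5}$$

where $\tilde d_j(e)$ is $d_j(e)$ minus the value of $\chi_{j+1}$ at the origin of $e$.

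Let $e^{f(i,l)}$ be the sum of $\exp(-2\sum\tilde d_j)$ over the paths in the component from level $i+l$ to level $i$. For $l\ge2R$, prescribing the two ends changes $f$ by $O(1)$, since only the first and last $R$ edges need to be altered. Hence $f(i,l+l')=f(i,l)+f(i+l,l')+O(1)$. Cutting into pieces of length $l$ and averaging over the position of the first cut gives

$$f(i,N)=\frac1l\sum_{j=i}^{i+N-1}f(j,l)+O\Big(\frac Nl+l\Big).$$

For fixed $l$, $f(j,l)$ is almost periodic in $j$, so its averages converge uniformly. Taking $N\to\infty$ and then $l\to\infty$ shows that $f(i,N)/N$ tends to a constant $\Lambda$, uniformly in $i$.

It remains to join the components. The block $L_{n-1}<k\le L_n$ corresponds to the paths whose top edge has a non-empty prefix. Define the type of such a path as the list consisting of its top edge and its edges outside components. There are finitely many types.

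A path of a given type enters successive components at levels $n_0\ge\dots\ge n_p$, where $n-n_0$ is fixed by the type. Put $n_{p+1}=0$. By (2.5), the paths of this type with these levels contribute to $\sum w_k$ at most

$$\exp\Big\{\sum_{t=0}^p\big[n_t\gamma_t(n_t)+\Lambda_t(n_t-n_{t+1})\big]+o(n)\Big\}.$$

There is equality when each visit lasts at least $2R$ steps. Here the trigonometric polynomial $\gamma_t$ collects the connecting edges and the $\chi$ terms near level $n_t$.

Replace each $\gamma_t$ by its supremum. The exponent becomes linear in the levels, and its maximum over levels and types is $\Gamma n+o(n)$, where

$$\Gamma=\max_{\rm types}\ \max_t\Big(\Lambda_t+\sum_{i\le t}\sup\gamma_i\Big). \tag{2.6}$$

The levels can be chosen in polynomially many ways, so the block sum is at most $e^{\Gamma n+o(n)}$. Conversely, for $n$ in a set with bounded gaps, $\gamma_0(n_0)$ is within $\varepsilon$ of its supremum. Bounded shifts of the other optimal levels achieve the same for every $\gamma_t$ and make all visits long enough. For these $n$ the block sum is at least $e^{(\Gamma-O(\varepsilon))n}$.

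Each window in (2.1) contains an unbounded number of consecutive blocks, and $\ln k=n\ln\Omega+o(n)$ on block $n$. Therefore $a=\Gamma/\ln\Omega$. Reversing the signs of the weights gives $b$.

*An exponentially growing substitution chain is thus marginal if and only if (2.4) holds.* When $\mathcal S$ is primitive and the $g_j(e)$ converge, $e^\Gamma$ is the Perron eigenvalue of the matrix with entries $\sum_{e:x\to y}e^{-2g_\infty(e)}$. This is the form found by Hermisson *et al* (1997).

As a non-primitive example, take $m\ge3$ and

$$A\to ABD\,C^{m-3},\qquad D\to FD\bar F\,C^{m-3},\qquad X\to X\,C^{m-1}\quad(X=B,C,F,\bar F). \tag{2.7}$$

The letters $B$, $F$, $\bar F$ carry the couplings $m^\alpha$, $m^\gamma$, $m^{-\gamma}$, with $\gamma\ge0$, and the other letters carry $1$. For $\gamma=0$ this is the Fredholm chain. At most $n^2$ of the first $m^n$ couplings are perturbed.

In the block $(m^n,m^{n+1}]$ there are of order $m^{n-j}$ sites enclosed by exactly $j$ pairs $F\cdots\bar F$, for $0\le j\le n$. At these sites $\Delta_k=(n\alpha+j\gamma)\ln m+O(1)$. Summing over $j$ gives

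$$a=1-2\alpha,\qquad b=2\alpha+\max(1,2\gamma),\qquad z=\max\big(1,\tfrac12+\gamma\big). \tag{2.8}$$

## 3. Surface magnetization and excitation spectrum

We return to arbitrary couplings. The fermion energies $\epsilon_1<\dots<\epsilon_L$ of (1.1) are the singular values of the bidiagonal matrix $\mathsf B$ with $\mathsf B_{kk}=1$ and $\mathsf B_{k,k+1}=\lambda_k$ (Lieb *et al* 1961). Let $\phi_\nu$ be the normalized eigenvectors of $\mathsf J=\mathsf B^{\rm T}\mathsf B$, and put $s_\nu=\epsilon_\nu^2$ and $p_\nu=\phi_\nu(1)^2$.

Fixing the last spin amounts to removing its transverse field. This lowers $\mathsf J_{LL}$ by one and defines a matrix $\tilde{\mathsf J}$. Its zero mode is proportional to $(-1)^{k-1}\sqrt{w_k}$, which gives $m_s(L)=M_L^{-1/2}$ (Peschel 1984, Iglói and Rieger 1998). Properties (ii) and (iii) then give the meaning of the index of $w$:

- An index $a>0$ is equivalent to $m_s(L)\doteq L^{-x_{m_s}}$ with $x_{m_s}=a/2$.
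- An index $a<0$ is equivalent to $m_s(\infty)>0$ and $m_s(L)-m_s(\infty)\doteq L^{-x'_{m_s}}$ with $x'_{m_s}=|a|$.

At the threshold $a=0$ one has $x_{m_s}=0$.

The substitution $\phi(k)=(-1)^{k-1}\sqrt{w_k}\,u_k$ turns the eigenvalue problem into that of a Stieltjes string (Kac and Krein 1974), with Rayleigh quotient

$$\frac{\sum_{k\le L}w_k(u_k-u_{k+1})^2}{\sum_{k\le L}w_ku_k^2},\qquad u_{L+1}=0. \tag{3.1}$$

We first derive the classical identities for such a string. Define polynomials in $s$ by

$$u_1=1,\qquad q_k=\sum_{j\le k}w_ju_j,\qquad u_{k+1}=u_k-sv_kq_k. \tag{3.2}$$

The $s_\nu$ are the zeros of $u_{L+1}$. The combination $u_{k+1}(sq_k)'-u'_{k+1}sq_k$ increases by $w_ku_k^2$ at step $k$. Together with (3.1), this gives at $s=s_\nu$

$$\frac1{p_\nu}=\sum_{k\le L}w_ku_k^2=-s_\nu u'_{L+1}q_L=s_\nu\sum_{k\le L}v_kq_k^2. \tag{3.3}$$

The values $u'_{L+1}(s_\nu)$ alternate in sign. Hence $q_L$, of degree $L-1$, has exactly one zero $t_\nu$ in each interval $(s_\nu,s_{\nu+1})$, and

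$$u_{L+1}=\prod_{\nu=1}^L\Big(1-\frac s{s_\nu}\Big),\qquad q_L=M_L\prod_{\nu=1}^{L-1}\Big(1-\frac s{t_\nu}\Big). \tag{3.4}$$

Expanding (3.2) to first order in $s$, and inserting (3.4) into (3.3), we obtain

$$\sum_\nu\frac1{s_\nu}=T_L,\qquad\sum_\nu\frac1{t_\nu}=K_L, \tag{3.5}$$

$$\frac1{p_\nu}=M_L\prod_{\mu\ne\nu}\Big(1-\frac{s_\nu}{s_\mu}\Big)\prod_\mu\Big(1-\frac{s_\nu}{t_\mu}\Big). \tag{3.6}$$

Suppose now that $w$ has index $a$. In (3.1), take a trial function equal to $1$ up to site $j$ and then decreasing to zero by steps proportional to $v_k$, as for weighted Hardy inequalities (Muckenhoupt 1972). It gives $s_1M_j\sum_{k=j}^Lv_k\le1$. The terms $j\le k<2j$ of $T_L$ therefore add up to at most $M_{2j}/(M_js_1)$. Since $M_{2j}/M_j=j^{o(1)}$ and $1/s_1\le T_L$, it follows that $s_1\doteq1/T_L$.

If $v$ has index $b$, then $T_L\doteq L^{a_++b}$ by (i) and (ii). Conversely, suppose that $\epsilon_1\doteq L^{-y}$. Then $y>0$ because $T_L\ge L$, and (iii) and (i) show that $v$ has index $2y-a_+$. Thus, *when $w$ has an index, the chain is marginal if and only if its first gap is a power law*. In that case

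$$\epsilon_1\doteq L^{-(a_++b)/2}. \tag{3.7}$$

For the rest of this section the chain is marginal. For $a\ge0$ we have $K_L\le T_L$, and for $a<0$ we have $K_L\le\sum_{k\le L}v_k(M_\infty-M_k)$. In both cases

$$1/s_2<1/t_1\le K_L\preceq L^{2z}. \tag{3.8}$$

For the opposite bound, fix $\nu$ and a small $\delta>0$. Group the windows $(L^{1-i\delta},L^{1-(i-1)\delta}]$, $1\le i\le3\nu$, into consecutive triples. For each triple take a trial function that rises from $0$ to $1$ on the first window, stays constant on the second and returns to $0$ on the third. Its steps are again proportional to $v_k$. By (ii), its quotient (3.1) is at most $L^{-a-b+O(\delta)}$. The $\nu$ functions are orthogonal for both quadratic forms in (3.1). The min–max principle and (3.8) then give

$$\epsilon_\nu\doteq L^{-z}\qquad\text{for each fixed }\nu\ge2. \tag{3.9}$$

We next compare the two expressions for the weight $p_\nu$, for fixed $\nu\ge1$. Let $\ell=\lfloor L^{1-\delta}\rfloor$. The quantity $K_k$ increases with $k$, and $s_\nu K_\ell\to0$. Applying (3.4) to the chain of length $k$ gives $q_k(s_\nu)\ge M_k(1-s_\nu K_k)\ge M_k/2$ for all $k\le\ell$, once $L$ is large. By (3.3),

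$$\frac1{p_\nu}\ge\frac{s_\nu}4\sum_{k\le\ell}v_kM_k^2\doteq s_\nu\,\ell^{\,2a_++b}.$$

Letting $\delta\to0$ gives $1/p_\nu\succeq M_Ls_\nu/s_1$.

In (3.6), each zero above $s_\nu$ contributes a factor between $0$ and $1$. Each zero $\sigma<s_\nu$ contributes a factor of modulus less than $s_\nu/\sigma$, which is $\preceq1$ unless $\sigma=s_1$. Keeping the factor due to $s_{\nu+1}$, we get

$$M_L\frac{s_\nu}{s_1}\preceq\frac1{p_\nu}\preceq M_L\frac{s_\nu}{s_1}\Big(1-\frac{s_\nu}{s_{\nu+1}}\Big).$$

This determines the weights and also excludes near-degeneracies. *For every marginal chain and every fixed $\nu\ge1$,*

$$p_\nu\doteq m_s(L)^2\,\frac{\epsilon_1^2}{\epsilon_\nu^2},\qquad\epsilon_{\nu+1}-\epsilon_\nu\doteq L^{-z}. \tag{3.10}$$

In particular $p_1\doteq L^{-a_+}$, and $p_\nu\doteq L^{-|a|}$ for $\nu\ge2$.

## 4. Surface energy

We begin with $E_s$, for arbitrary positive couplings. The left singular vectors of $\mathsf B$ have first components $\epsilon_\nu\phi_\nu(1)$. Differentiating the ground-state energy $-\frac12\sum\epsilon_\nu$ with respect to the first transverse field therefore gives

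$$\langle\sigma_1^z\rangle=\sum_\nu p_\nu\epsilon_\nu=\frac2\pi\int_0^\infty\Big[1-y^2(\mathsf J+y^2)^{-1}_{11}\Big]dy.$$

The same formula holds with $\tilde{\mathsf J}$ when the last spin is fixed. The two matrices differ only in their last diagonal entry, so the resolvent identity and Cramer's rule give

$$(\tilde{\mathsf J}-s)^{-1}_{11}-(\mathsf J-s)^{-1}_{11}=(\tilde{\mathsf J}-s)^{-1}_{1L}\,(\mathsf J-s)^{-1}_{L1}=\frac{v_L}{\det(\tilde{\mathsf J}-s)\det(\mathsf J-s)}.$$

Since $\det\mathsf J=1$, we have $\det(\mathsf J-s)=u_{L+1}$ and $\det(\tilde{\mathsf J}-s)=u_{L+1}-u_L=-sv_Lq_L$. Setting $s=-y^2$ and using (3.4), we obtain the exact expression

$$E_s(L)=\frac2{\pi M_L}\int_0^\infty\frac{dy}{\prod_\nu(1+y^2/s_\nu)\prod_\nu(1+y^2/t_\nu)}. \tag{4.1}$$

By (3.5), the denominator lies between $1+y^2(T_L+K_L)$ and $\exp[y^2(T_L+K_L)]$. *Integrating these two bounds proves (1.3).*

Both constants are optimal. For $L=2$ one has $E_s=2(4+\lambda_1^2)^{-1/2}-(1+\lambda_1^2)^{-1/2}$, which is asymptotic to the upper bound as $\lambda_1\to\infty$. When all couplings tend to zero, the denominator in (4.1) tends to $(1+y^2)^{2L-1}$, and the lower constant is approached as $L\to\infty$.

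Bounding the sums $M_L$ and $T_L$ through their largest terms, and using $K_L\le T_L$, turns (1.3) into

$$0\le-\ln E_s+2\min_{0\le k<L}\Delta_k-\max_{0\le j\le k<L}(\Delta_k-\Delta_j)\le2\ln L+\tfrac12\ln2\pi. \tag{4.2}$$

Hence, for any chain, $E_s$ is bounded below by a power of $L$ if and only if (2.4) holds.

Now let the chain be marginal. The off-diagonal element considered by KPT has modulus

$$e_s=(\epsilon_2-\epsilon_1)\sqrt{p_1p_2}. \tag{4.3}$$

By (3.9) and (3.10), $e_s\doteq\epsilon_1m_s(L)^2$. By (1.3) and $s_1\doteq1/T_L$, the same holds for $E_s$. This proves (1.4). *For every marginal chain, $E_s\doteq e_s\doteq L^{-x_{e_s}}$, with*

$$x_{e_s}=\frac{3a_++b}2=\begin{cases}z+2x_{m_s},&a\ge0,\\ z+x'_{m_s}/2,&a<0.\end{cases} \tag{4.4}$$

For the substitution chains of section 2 there are thus only two possibilities. If (2.4) holds, the exponents are given by (2.6) and (4.4). Otherwise $E_s$ decays faster than any power along a subsequence.

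The same exponent governs the imaginary-time correlations of the semi-infinite chain. Assume bounded couplings, and let $\mathcal N$ be the spectral measure of the semi-infinite matrix $\mathsf J$ at the first site. Letting $L\to\infty$ in the sums over one- and two-fermion states gives the autocorrelation $G$ of $\sigma_1^x$ and the connected autocorrelation $C$ of $\sigma_1^z$:

$$G(\tau)=\int e^{-\tau\sqrt s}\,d\mathcal N(s),\qquad C(\tau)=\frac12\iint(\sqrt s-\sqrt{s'})^2e^{-\tau(\sqrt s+\sqrt{s'})}\,d\mathcal N(s)\,d\mathcal N(s').$$

The atom of $\mathcal N$ at zero is $1/M_\infty$. The $s_\nu$ and $p_\nu$ are the nodes and weights of its $L$-point Gauss quadrature. They therefore obey the Chebyshev–Markov–Stieltjes inequalities (Szegő 1975, theorem 3.41.1),

$$\mathcal N[0,s_\nu]\le p_1+\dots+p_\nu\le\mathcal N[0,s_{\nu+1}). \tag{4.5}$$

These give $\mathcal N(0,s_3]\ge p_2\doteq L^{-|a|}$ and $\mathcal N(0,s_2]\le p_1+p_2-1/M_\infty$. The last quantity is $\preceq L^{-|a|}$. For $a\ge0$ this follows from (3.10). For $a<0$ we also use $1/p_1\ge M_L(1-2s_1K_L)$, which follows from (3.6), together with $s_1K_L\preceq L^a$ and $M_\infty-M_L\doteq L^a$. By monotonicity, $\mathcal N(0,s]=s^{|a|/2z+o(1)}$ as $s\to0$.

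This determines the decay of $G$, and gives $C\le GG''\le\tau^{-2-(a_++|a|)/z+o(1)}$. For a lower bound on $C$, restrict the integral to $s<s_2$ and $s_3<s'<s_5$, and to the symmetric region. By (4.5),

$$C(\tau)\ge p_1p_4(\epsilon_3-\epsilon_2)^2e^{-2\epsilon_5\tau}.$$

We take $L=\lceil\tau^{(1+\delta)/z}\rceil$, use (3.10) and let $\delta\to0$. Since $2z+a_++|a|=2x_{e_s}$, the result is

$$G(\tau)-m_s(\infty)^2=\tau^{-|a|/z+o(1)},\qquad C(\tau)=\tau^{-2x_{e_s}/z+o(1)}. \tag{4.6}$$

## 5. Generalized Fredholm sequence

For the Fredholm chain the factors $L^{o(1)}$ can be calculated. Since amplitudes in this model are log-periodic (Karevski and Turban 1996), we take $L=m^n$. We have $w_1=w_2=1$, and $w_k=r^{-2l}$ for $m^{l-1}+1<k\le m^l+1$.

Put $\rho=r$ for $r<r_c$ and $\rho=1/r$ for $r\ge r_c$, so that $\rho^2<m$ in both cases. Define

$$\varpi(x)=\rho^{2j}\qquad\text{for }m^{-j-1}<x\le m^{-j},\quad j\ge0.$$

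As $k/L\to x$ away from the jumps, $\varpi(x)$ is the limit of $r^{2n}w_k$ in the first case and of $r^{-2n}v_k$ in the second. These quantities lie between two constant multiples of $(k/L)^{-\beta}$, where $\beta=\ln\rho^2/\ln m<1$. Introduce

$$I_0=1,\qquad I_{2N+1}(x)=\int_0^x\varpi I_{2N},\qquad I_{2N+2}(x)=\int_0^x\varpi^{-1}I_{2N+1},$$

$$U(\xi)+iV(\xi)=\sum_{N\ge0}(i\xi)^NI_N(1),$$

with $U$ even and $V$ odd. By induction, $I_N(x)\le c^Nx^N/N!$ for even $N$, and the same holds with an extra factor $x^{-\beta}$ for odd $N$. So $U$ and $V$ are entire.

Set $s=\xi^2/L^2$. By (3.2), the suitably rescaled coefficients of $u_{L+1}$ and $q_L$ are Riemann sums for these iterated integrals. For $r\ge r_c$, the innermost factor is $M_k/M_L$, which is at most $1$ and tends to $I_0=1$ for $x>0$. For each fixed $N$ the sums obey the same power bounds in $x$ as the integrals, so dominated convergence applies. With $\zeta_L=L/(r^{2n}M_L)$, which tends to zero for $r\ge r_c$, we obtain

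$$\begin{aligned}u_{L+1}&\to U(\xi),&\quad q_L/M_L&\to\frac{V(\xi)}{\xi V'(0)}&\quad&(r<r_c),\\ \zeta_Lu_{L+1}&\to-\xi V(\xi),&\quad q_L/M_L&\to U(\xi)&\quad&(r\ge r_c),\end{aligned} \tag{5.1}$$

coefficient by coefficient. Equations (3.4) and (3.5) give $|q_L|\le M_Le^{|s|K_L}$ and $|u_{L+1}|\le(1+|s|T_L)e^{|s|K_L}$. Here $K_L$ and $T_L$ are the first-order coefficients just estimated. The left-hand sides of (5.1) are therefore locally bounded, and the convergence is locally uniform in complex $\xi$.

The relation $\varpi(x/m)=\rho^2\varpi(x)$ gives $I_N(1/m)=m^{-N}I_N(1)$ for even $N$, with an extra factor $\rho^2$ for odd $N$. On $(1/m,1]$ we have $\varpi=1$, so $\sum(i\xi)^NI_N(x)$ is proportional to $e^{i\xi x}$ there. This leads to the functional equation

$$U(\xi)+iV(\xi)=e^{i(1-1/m)\xi}\big[U(\xi/m)+i\rho^2V(\xi/m)\big]. \tag{5.2}$$

With $U(0)=1$ and $V(0)=0$, it determines all Taylor coefficients. The first ones are

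$$V'(0)=\frac{m-1}{m-\rho^2},\qquad-\frac{U''(0)}2=\frac{(m-1)(m+\rho^2)}{2(m+1)(m-\rho^2)}. \tag{5.3}$$

By iteration of (5.2), $U+iV$ has no real zero. The Wronskian $W=UV'-U'V$ satisfies

$$W(\xi)=(1-1/m)(U^2+V^2)+(\rho^2/m)\,W(\xi/m),$$

so it is positive, again by iteration. The phase of $U+iV$ thus increases strictly, and by (5.2) it is unbounded. The positive zeros $\xi_1<\xi_2<\cdots$ of $UV$ are therefore simple and belong alternately to $U$ and $V$, starting with $U$. Put

$$\Pi_j=\frac{|(UV)'(\xi_j)|}{2V'(0)}.$$

For $r<r_c$, Hurwitz's theorem and (3.3) give $L\epsilon_\nu\to\xi_{2\nu-1}$ and $M_Lp_\nu\to1/\Pi_{2\nu-1}$. Since $M_L\sim V'(0)L^{1-2\alpha}$,

$$e_s\sim\frac{m-r^2}{m-1}\,\frac{\xi_3-\xi_1}{\sqrt{\Pi_1\Pi_3}}\;L^{-2+2\alpha},\qquad r<r_c. \tag{5.4}$$

At $r=1$ one has $\xi_j=j\pi/2$ and $\Pi_j=\frac12$, which gives the homogeneous value $2\pi/L^2$.

For $r\ge r_c$, the zero of $\xi V$ at the origin attracts the first level, while $L\epsilon_{\nu+1}\to\xi_{2\nu}$. Here $0\le T_L-1/s_1\le K_L=o(T_L)$, so

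$$\epsilon_1\sim T_L^{-1/2}\sim V'(0)^{-1/2}\,m_s(L)\,L^{-1/2-\alpha}.$$

This replaces the power $L^{-2\alpha}$ quoted by KPT for the first gap (see also Iglói *et al* 1997). Equation (3.6) gives $M_Lp_1\to1$, and (3.3) gives $M_Lp_2\sim s_1/(s_2\Pi_2)$. Hence $e_s\sim\epsilon_1m_s(L)^2/\sqrt{\Pi_2}$.

Above the threshold $M_\infty=2+(m-1)/(r^2-m)$, and at the threshold $M_L\sim(1-1/m)n$. We conclude that

$$e_s\sim\Big[\frac{m-r^{-2}}{(m-1)\Pi_2}\Big]^{1/2}\Big[\frac{r^2-m}{2r^2-m-1}\Big]^{3/2}L^{-1/2-\alpha},\qquad r>r_c, \tag{5.5}$$

$$e_s\sim\Big[\frac{m+1}{m\,\Pi_2}\Big]^{1/2}\Big[\frac{m\ln m}{m-1}\Big]^{3/2}\frac1{L(\ln L)^{3/2}},\qquad r=r_c. \tag{5.6}$$

## 6. Discussion

By (2.3) and (4.4), a chain has the Hilhorst–van Leeuwen exponents as soon as $\Delta_L/\ln L$ converges, however irregular its couplings are. This proves in general the identification of the amplitude $\alpha$ that KPT drew from the shift of the critical coupling.

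The condition also covers marginal extended surface disorder (Turban *et al* 1999). Suppose that the $\ln\lambda_k$ are independent, with mean $(\alpha+o(1))/k$ and variance $O(1/k)$. Kolmogorov's strong law then gives $\Delta_L/\ln L\to\alpha$, so the exponents hold for almost every sample.

The correspondence does not extend to amplitudes. For the Fredholm chain with $r<r_c$, equations (3.5), (5.1) and (5.3) give

$$\lim_{n\to\infty}\sum_\nu(L\epsilon_\nu)^{-2}=\frac{\tanh(\frac12\ln m)}{2\tanh(\frac a2\ln m)},\qquad a=1-2\alpha. \tag{6.1}$$

For $\lambda_k=1+\alpha/k+O(k^{-2})$ one has $v_kM_k\sim k/a$, and the same limit equals $1/(2a)$. Since $\tanh x/x$ is strictly decreasing for $x>0$, the two values agree only when $r=1$. The two models have the same bulk couplings and the same exponents, but different finite-size amplitudes.

Nor does it extend to all marginal perturbations of vanishing density. The chain (2.7) has the magnetic exponents of the Fredholm chain for every $\gamma$, but its energy exponent is larger by $(\gamma-\frac12)_+$. As $\alpha$ and $\gamma$ vary, this single substitution realizes every pair $(a,b)$ allowed by (2.2). The exponents of marginal chains therefore fill exactly the region $x_{e_s}\ge1+2x_{m_s}$ for $a\ge0$, and $x_{e_s}\ge1+x'_{m_s}/2$ for $a<0$. The Hilhorst–van Leeuwen values form the boundary of this region.
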